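\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Of}{\Omega_{\mathrm f}}
\newcommand{\Op}{\Omega_{\mathrm p}}
\newcommand{\Gf}{\Gamma_{\mathrm f}}
\newcommand{\Gp}{\Gamma_{\mathrm p}}
\newcommand{\sigf}{\sigma_{\mathrm f}}
\newcommand{\sigp}{\sigma_{\mathrm p}^{\delta}}
\newcommand{\pif}{\pi_{\mathrm f}}
\newcommand{\lap}{\lambda_{\mathrm p}}
\newcommand{\mup}{\mu_{\mathrm p}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B_\delta}
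\newcommand{\cG}{\mathcal G_\delta}
\newcommand{\fb}{\mathfrak b_\delta}
\newcommand{\Bq}{\mathbb B_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\tg}{\mathrm{tan}}
\newcommand{\ul}{u_{\mathrm{lin}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Navier--Stokes--Biot system in critical spaces]{Well-posedness of the Navier--Stokes--Biot system in critical spaces, with or without viscoelasticity: An approach by passivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Navier--Stokes equations coupled to the dynamic Biot system by Beavers--Joseph--Saffman conditions. We prove local well-posedness, and global well-posedness for small data, for every value $\delta\ge0$ of the Kelvin--Voigt parameter, including the purely poroelastic case. The smallness threshold does not depend on $\delta$, and the solutions converge as $\delta\to0$. The porous medium only needs finite initial energy, and the initial fluid velocity may lie in any of the critical spaces $B^{3/q-1}_{q,\rho}$ with $1<q<\infty$ and $\rho<\infty$. Solutions are strong if the data are regular, and for all data at positive times if $\delta>0$. For a fluid layer between two porous shells we show that large smooth data can blow up in finite time.
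\end{abstract}

\maketitle

\section{Introduction}

We study an incompressible viscous fluid in contact with a saturated, deformable porous medium in three dimensions. The Navier--Stokes equations and the dynamic Biot system are coupled on a fixed interface $\Gamma$ by conditions of Beavers--Joseph--Saffman type. The elastic stress is evaluated at $\eta+\delta\partial_t\eta$, where $\eta$ is the displacement. For $\delta=0$ this is the classical poroelastic model, in which $\eta$ solves a hyperbolic equation. A positive $\delta$ adds Kelvin--Voigt damping.

The closest earlier work is that of Binz, Hieber and Roy \cite[Theorem 4.1]{BHR}. For $\delta>0$ they obtain local strong solutions, which are global for small data, from maximal regularity of the coupled linear operator. Their fluid data may lie in the scaling critical space $B^{3/q-1}_{q,\rho}$ if $q<3$ and $2/\rho+3/q\le3$, and are subcritical if $q\ge3$. The method relies on $\delta>0$ and does not control the smallness threshold as $\delta\to0$.

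For $\delta=0$ the linear problem was treated by Showalter \cite{Sho} and by Avalos, Gurvich and Webster \cite{AGW}, and uniqueness of its weak solutions is proved in \cite{AW}. A limit $\delta\to0$ for the linear quasi-static problem appears in \cite{LLW}. For the nonlinear problem with $\delta=0$, Cesmelioglu \cite{Ces} and Wang and Yotov \cite{WY} construct a unique solution on $[0,T]$ which starts from rest and is driven by forces that are $H^1$ in time. Their smallness conditions deteriorate exponentially with $T$.

Our main result, Theorem~\ref{thm:main}, goes beyond these works in three ways.
\begin{itemize}
\item It covers all $\delta\ge0$ with a single smallness threshold. Small solutions tend to zero as $t\to\infty$, and they converge uniformly on $[0,\infty)$ as $\delta\to0$.
\item It admits fluid data in $B^{3/q-1}_{q,\rho}$ for all finite $q$ and $\rho$, including the spaces of negative order. Smallness is needed only in the norm of $B^{3/q-1}_{q,\infty}$.
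\item It asks only for finite energy of the data in the porous medium.
\end{itemize}
Corollary~\ref{cor:serrin} gives the Serrin criterion in its classical form, which involves the fluid velocity alone.

It is natural to ask whether smallness can be dropped. For the class of configurations considered here it cannot. Theorem~\ref{thm:blowup} exhibits smooth data for which the kinetic energy becomes infinite in finite time. The cause is the flux $\frac12\int_\Gamma|u|^2u\cdot n$ of kinetic energy, which the interface conditions do not balance. The idea of using radial flows for this purpose is due to Lanzend\"orfer and Hron \cite{LH}, who found blow-up for a fluid subject to prescribed constant tractions. We show that the reaction of the porous medium cannot prevent it. Our example has an interface with two components. For a single porous body surrounded by fluid, which is the configuration of \cite{BHR}, we do not decide the large data problem.

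Let us describe the method. We regard the porous medium as an operator which maps the fluid velocity on $\Gamma$ to the traction on $\Gamma$. The Darcy dissipation controls the normal traction, and the friction controls the tangential traction. Hence this operator is bounded on $L^2((0,\infty)\times\Gamma)$, uniformly in $\delta$, and it absorbs energy. This space is exactly critical for tractions under the Navier--Stokes scaling $g\mapsto\lambda^2g(\lambda^2t,\lambda x)$. In the other direction, a Stokes flow with data in $B^{3/q-1}_{q,\infty}$, $q<\infty$, has a square integrable trace even if its initial energy is infinite. So no smoothing is needed in the solid. The linear estimate follows the pattern of the passivity theorem of feedback theory \cite{DV}. The fixed point argument follows Kato \cite{Kat} and Cannone \cite{Can}, with a weak form of the nonlinearity as in \cite{PW}.

Sections~\ref{sec:model} and~\ref{sec:frame} introduce the model and the function spaces, and Section~\ref{sec:main} states the results. The traction operator is constructed in Section~\ref{sec:biot} and coupled to the Stokes equations in Section~\ref{sec:lin}. Section~\ref{sec:spec} treats the long-time behaviour of the porous medium. Well-posedness is proved in Section~\ref{sec:wp} and blow-up in Section~\ref{sec:blow}.

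\section{Description of the model}\label{sec:model}

The fluid fills a bounded domain $\Of\subset\R^3$, and the porous medium a bounded open set $\Op$ disjoint from $\Of$. Both have smooth boundary. The interface $\Gamma=\partial\Of\cap\partial\Op$ is a nonempty union of components of both boundaries. We put $\Gf=\partial\Of\setminus\Gamma$ and $\Gp=\partial\Op\setminus\Gamma$. We assume that the boundary of each component of $\Op$ meets both $\Gamma$ and $\Gp$, while $\Gf$ may be empty. This includes the configuration of \cite{BHR}.

Fix $\alpha,\beta,k,\lap,\mup>0$ and let $\delta\ge0$. With $\varepsilon(u)=\frac12(\nabla u+\nabla u^\top)$ and $\Sigma(\eta)=2\mup\varepsilon(\eta)+\lap(\dv\eta)\Id$, the stresses are
\[
\sigp=\Sigma(\eta+\delta v)-\alpha p\Id,\qquad \sigf=2\varepsilon(u)-\pif\Id .
\]
The displacement $\eta$, its velocity $v$ and the pore pressure $p$ solve
\begin{equation}\label{eq:biot}\tag{Biot}
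\partial_t\eta=v,\qquad \partial_tv=\dv\sigp,\qquad \partial_tp+\alpha\dv v=k\Delta p\qquad\text{in }\Op .
\end{equation}
The fluid velocity $u$ and the fluid pressure $\pif$ solve
\begin{equation}\label{eq:nse}\tag{NSE}
\partial_tu+u\cdot\nabla u=\dv\sigf,\qquad \dv u=0\qquad\text{in }\Of .
\end{equation}
Let $n$ be the unit normal pointing out of $\Of$, and let $w_\tg=w-(w\cdot n)n$. The interface conditions are
\begin{equation}\label{eq:icc}\tag{ICC}
u\cdot n=(v-k\nabla p)\cdot n,\qquad \sigf n=\sigp n=-pn-\beta(u-v)_\tg\qquad\text{on }\Gamma .
\end{equation}
The orientation is that of \cite{Ces,AGW}, so that friction dissipates energy. Writing $y=(\eta,v,p)$, we complete the system by
\begin{equation}\label{eq:bc}
u|_{\Gf}=0,\qquad \eta|_{\Gp}=0,\qquad p|_{\Gp}=0,\qquad y(0)=y_0=(\eta_0,v_0,p_0),\qquad u(0)=u_0 .
\end{equation}

\section{Functional analytic framework}\label{sec:frame}

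We use the same symbols for spaces of scalar and vector functions. The norm of $L^m$ is $\|\cdot\|_m$. The $L^2$ inner product is $(\cdot,\cdot)$ in the bulk and $(\cdot,\cdot)_\Gamma$ on $\Gamma$, where the norm is $\|\cdot\|_\Gamma$. Constants do not depend on $\delta$ or on the length of the time interval unless we say so. For embeddings, traces and interpolation we refer to \cite{Tri}.

\subsection*{The porous medium}
Let $Q=\{\psi\in H^1(\Op):\psi|_{\Gp}=0\}$ and $U=Q^3$. By Korn's inequality, $a(\eta,\xi)=\int_{\Op}\Sigma(\eta):\varepsilon(\xi)$ is an equivalent inner product on $U$, and we equip $U$ with it. Put
\[
\cH=U\times L^2(\Op)^3\times L^2(\Op),\qquad \cV=U\times U\times Q .
\]
For $y=(\eta,v,p)$ and $z=(\zeta,\xi,\psi)$ in $\cV$ and $h\in L^2(\Gamma)^3$ define
\begin{align*}
G(y,h)&=-pn-\beta(h-v)_\tg,\\
\fb(y,h;z)&=-a(v,\zeta)+a(\eta+\delta v,\xi)-\alpha(p,\dv\xi)+(G(y,h),\xi)_\Gamma\\
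&\quad+\alpha(\dv v,\psi)+k(\nabla p,\nabla\psi)-((h-v)\cdot n,\psi)_\Gamma .
\end{align*}
If $h$ is the fluid velocity on $\Gamma$, the weak form of \eqref{eq:biot} with its boundary conditions is $(\partial_ty,z)_\cH+\fb(y,h;z)=0$. For $\delta=0$ and data of finite energy, $v$ need not lie in $H^1$. We therefore integrate in time, and write $Jy(t)=\int_0^ty$. For later use we allow a constant source $F\in\cH$. It is zero unless mentioned.

An \emph{energy solution} with data $(y_0,h)$ is a function $y\in C([0,T];\cH)$ with $Jy\in C([0,T];\cV)$ and
\begin{equation}\label{eq:int}
(y(t)-y_0-tF,z)_\cH+\fb(Jy(t),Jh(t);z)=0\qquad(z\in\cV,\ 0\le t\le T).
\end{equation}
Its \emph{traction} is $g=\partial_tG(Jy,Jh)$. We show in Proposition~\ref{prop:biot} that $g$ is square integrable if $h$ is. For $T=\infty$ we read $[0,T]$ as $[0,\infty)$.

\subsection*{The Stokes semigroup}
Let $V=\{u\in H^1(\Of)^3:\dv u=0,\ u|_{\Gf}=0\}$. Let $L^2_\sigma$ be its closure in $L^2$, and $P$ the orthogonal projection onto $L^2_\sigma$. The form $2(\varepsilon(u),\varepsilon(\phi))$ on $V$ defines a self-adjoint operator $A\ge0$ in $L^2_\sigma$ with compact resolvent. Its kernel is trivial if $\Gf\ne\emptyset$, and consists of the rigid motions otherwise. With $\Pi$ the orthogonal projection onto $\ker A$, we put
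\[
S(t)=e^{-t(A+\Pi)}P .
\]
Let $\cD=\bigcap_jD(A^j)$. By duality, $S(t)$ maps $\cD'$ into $\cD$ for $t>0$. We write $\gamma$ for the trace on $\Gamma$, and $\gamma^*g$ for the functional $\phi\mapsto(g,\gamma\phi)_\Gamma$.

We use the following known result on the Stokes resolvent problem in smooth bounded domains. See \cite{AT,Shi}, and \cite{SS} for $\Gf=\emptyset$.

\begin{prop}\label{prop:stokes}
Let $1<m<\infty$. There is $\lambda_0>0$ such that for $|\lambda|\ge\lambda_0$, $|\arg\lambda|\le3\pi/4$, $f\in L^m(\Of)$ and $g\in W^{1-1/m,m}(\Gamma)$, the problem
\[
\lambda u-\dv\sigf=f,\qquad \dv u=0,\qquad u|_{\Gf}=0,\qquad \sigf n|_\Gamma=g
\]
has a unique solution $(u,\pif)\in W^{2,m}\times W^{1,m}$, and
\[
|\lambda|\|u\|_m+\|u\|_{W^{2,m}}+\|\pif\|_{W^{1,m}}\le C\|f\|_m+C_\lambda\|g\|_{W^{1-1/m,m}(\Gamma)} .
\]
\end{prop}

In particular $\cD\subset D(A)\subset H^2$.

\begin{lem}\label{lem:S}
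There is $\omega>0$ such that for $1<\ell\le m<\infty$, $0\le s\le2$ and $t>0$,
\begin{equation}\label{eq:S}
\|S(t)f\|_{W^{s,m}}\le Ct^{-\frac s2-\frac32(\frac1\ell-\frac1m)}e^{-\omega t}\|f\|_\ell .
\end{equation}
If $m\ge2$, then also
\begin{equation}\label{eq:Sg}
\|S(t)(f+\gamma^*g)\|_{W^{s,m}}\le Ct^{-\frac s2-1+\frac3{2m}}e^{-\omega t}\bigl(\|f\|_{3/2}+\|g\|_\Gamma\bigr).
\end{equation}
\end{lem}

\begin{proof}
For $f\in L^2\cap L^m$ and $g=0$, the solution in Proposition~\ref{prop:stokes} is $(\lambda+A)^{-1}Pf$. Since $S(t)=e^{-tA}P-(1-e^{-t})\Pi$, the Dunford integral gives \eqref{eq:S} for $t\le1$, $\ell=m$ and $s\in\{0,2\}$. Interpolation, Sobolev embedding and the semigroup law give the other cases with $t\le1$. For $t>1$ write $S(t)=S(\frac13)S(t-\frac23)S(\frac13)$, and use that $A+\Pi$ is positive definite in $L^2_\sigma$.

The inequality $\|\gamma\phi\|_\Gamma^2\le C\|\phi\|_2\|\phi\|_{H^1}$, together with \eqref{eq:S} and duality, yields $\|S(t)\gamma^*g\|_2\le Ct^{-1/4}e^{-\omega t}\|g\|_\Gamma$. Now \eqref{eq:Sg} follows from \eqref{eq:S} with $\ell=2$ and $\ell=3/2$.
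\end{proof}

\subsection*{Critical spaces}
From now on we fix $q\in(3,\infty)$ and put
\[
\theta=\frac12-\frac3{2q},\qquad \frac1r=\frac12-\frac3{4q},\qquad\text{so that}\quad 0<\theta<\tfrac12,\quad 2<r<4 .
\]
The space of fluid data is
\[
\Bq=\Bigl\{u_0\in\cD':\lim_{t\to0}t^\theta\|S(t)u_0\|_q=0\Bigr\},\qquad \|u_0\|_{\Bq}=\sup_{t>0}t^\theta\|S(t)u_0\|_q .
\]
A vector field is regarded as an element of $\cD'$ by testing. As with the Helmholtz projection, this retains only its solenoidal part.

\begin{lem}\label{lem:B}
The space $\Bq$ is complete, $S$ is a strongly continuous contraction semigroup on it, and $\cD$ is dense in it. It contains $L^3(\Of)$ and $B^{3/m-1}_{m,\rho}(\Of)$ for $1<m\le q$ and $1\le\rho<\infty$. On these spaces,
\[
\|u_0\|_{\Bq}\le C\|u_0\|_{B^{3/q-1}_{q,\infty}(\Of)} .
\]
\end{lem}

\begin{proof}
The formula $(A+\Pi)^{-1}u_0=\int_0^\infty S(t)u_0\,dt$ shows that $\Bq\hookrightarrow D(A)'$, and completeness follows. Contractivity is clear. The quantity $t^\theta\|S(t+s)u_0-S(t)u_0\|_q$ is small for $t$ near $0$ and near $\infty$, uniformly in small $s$. As $s\to0$ it tends to zero locally uniformly in $t>0$. Hence $S(s)u_0\in\cD$ converges to $u_0$ in $\Bq$.

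Since $0<2\theta<1/q'$, extension by zero is bounded on $B^{2\theta}_{q',1}(\Of)=(L^{q'},W^{1,q'})_{2\theta,1}$. So every $u_0\in B^{-2\theta}_{q,\infty}(\Of)$ is a bounded functional on this space. By \eqref{eq:S}, $\|S(t)\phi\|_{B^{2\theta}_{q',1}}\le Ct^{-\theta}\|\phi\|_{q'}$, and the estimate follows by duality. The listed spaces embed into $B^{-2\theta}_{q,\infty}(\Of)$ and lie in the closure of $L^q$ there. Finally $L^q\subset\Bq$ by \eqref{eq:S}.
\end{proof}

Let $E=W^{3/(2q),q}(\Of)\cap L^2_\sigma$. Then $E\hookrightarrow L^{2q}(\Of)$, and $\gamma\colon E\to L^{4q/3}(\Gamma)$ is bounded. For $u,w\in E$ put
\[
\langle N(u,w),\phi\rangle=-(w,u\cdot\nabla\phi)+((u\cdot n)w,\phi)_\Gamma .
\]
If in addition $w\in V$, then $N(u,w)=u\cdot\nabla w$ in $\cD'$. Since the trace maps $W^{1,q'}$ into $L^{(2q/3)'}(\Gamma)$, H\"older's inequality gives
\begin{equation}\label{eq:N}
|\langle N(u,w),\phi\rangle|\le C\|u\|_E\|w\|_E\|\phi\|_{W^{1,q'}} .
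\end{equation}

For $0<T\le\infty$ let $\Z_T$ be the closure of the bounded functions with bounded support in
\[
L^{r,\infty}(0,T;E)\cap L^2(0,T;E),
\]
where $L^{r,\infty}$ is the weak Lebesgue space. It contains $L^r(0,T;E)\cap L^2(0,T;E)$. Approximation by bounded functions with bounded support gives the following \emph{partition property}: for $u\in\Z_T$ and $\epsilon>0$, one can cut $(0,T)$ into finitely many intervals $I$ with $\|1_Iu\|_{\Z_T}<\epsilon$.

Finally let $\X_T=\Z_T\cap C([0,T];\Bq)$. For $T=\infty$ we also require $u(t)\to0$ in $\Bq$ as $t\to\infty$.

\begin{defn}\label{def:sol}
Let $(y_0,u_0)\in\cH\times\Bq$. A pair $(y,u)$ is a \emph{solution} on $[0,T]$ if $u\in\Z_T$, $y$ is an energy solution with data $(y_0,\gamma u)$ and traction $g$, and
\begin{equation}\label{eq:weak}
(u(t),\phi)+\int_0^t\bigl[(u,A\phi)+\langle N(u,u),\phi\rangle-(g,\phi)_\Gamma\bigr]=\langle u_0,\phi\rangle
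\end{equation}
for all $\phi\in\cD$ and almost all $t$. It is \emph{strong} on an interval $I$ if there is a pressure $\pif$ such that
\[
\partial_tv,\ \partial_tp,\ \partial_tu\in L^\infty_{\rm loc}(I;L^2),\qquad v,\ \pif\in L^\infty_{\rm loc}(I;H^1),\qquad \eta+\delta v,\ p,\ u\in L^\infty_{\rm loc}(I;H^2),
\]
the equations \eqref{eq:biot} and \eqref{eq:nse} hold almost everywhere, and \eqref{eq:icc} and the boundary conditions in \eqref{eq:bc} hold in the sense of traces.

The data are \emph{regular} if $(y_0,u_0)\in\cV\times V$, the functions $\eta_0+\delta v_0$, $p_0$, $u_0$ lie in $H^2$, and they satisfy \eqref{eq:icc} for some fluid pressure in $H^1(\Of)$.
\end{defn}

\section{Statement of the main results}\label{sec:main}

\begin{thm}[Well-posedness]\label{thm:main}
Let $3<q<\infty$, $\delta\ge0$ and $(y_0,u_0)\in\cH\times\Bq$.
\begin{enumerate}[(a)]
\item There are $T_+\in(0,\infty]$ and $(y,u)\in C([0,T_+);\cH\times\Bq)$ which is a solution on $[0,T]$ for all $T<T_+$. Every solution with the same data is a restriction of it. Moreover,
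\[
u\in L^4_{\rm loc}((0,T_+);V)\cap C((0,T_+);L^2_\sigma).
\]
\item There are $\epsilon_0,C>0$, independent of $\delta$, with the following property. If $\|y_0\|_\cH+\|u_0\|_{\Bq}<\epsilon_0$, then $T_+=\infty$,
\[
\sup_{t\ge0}\|y(t)\|_\cH+\|u\|_{\X_\infty}\le C\bigl(\|y_0\|_\cH+\|u_0\|_{\Bq}\bigr),
\]
and $\|y(t)\|_\cH+\|u(t)\|_{\Bq}+\|u(t)\|_2\to0$ as $t\to\infty$.
\item Let $\delta_j\to\delta$ in $[0,\infty)$ and $(y_{0,j},u_{0,j})\to(y_0,u_0)$ in $\cH\times\Bq$, and let $T<T_+$. For large $j$ the corresponding solutions exist on $[0,T]$, and they converge to $(y,u)$ in $C([0,T];\cH)\times\X_T$. Under the assumption of (b), they converge in $\cH\times\Bq$ uniformly on $[0,\infty)$.
\item If the data are regular, the solution is strong on $[0,T_+)$. If $\delta>0$, it is strong on $(0,T_+)$ for all data.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item For $\delta=0$, parts (b) and (d) give global strong solutions. The higher norms of the data need not be small. Part (c) with $\delta=0$ is the limit of vanishing viscoelasticity.
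\item Let $m$ denote the spatial exponent in \cite[Theorem 4.1]{BHR}. By Lemma~\ref{lem:B}, all fluid data of that theorem lie in $\Bq$. Its data for the porous medium lie in $\cH$ if $m\ge2$. We do not treat the displacements of infinite energy which it allows for $m<2$, and we measure second derivatives in $L^2$ rather than in $L^m$.
\item One should not expect to reach $q=\infty$, since the Navier--Stokes equations on $\R^3$ are ill-posed in $\dot B^{-1}_{\infty,\infty}$ \cite{BP}.
\end{enumerate}
\end{rem}

The criteria of \cite[Corollary 4.4]{BHR} involve Besov or Sobolev norms of all unknowns. The next one involves only a Lebesgue norm of $u$.

\begin{cor}[Serrin criterion]\label{cor:serrin}
If $T_+<\infty$, then $u\notin L^s(t_0,T_+;L^m(\Of))$ whenever $0<t_0<T_+$, $3<m\le\infty$ and $2/s+3/m=1$.
\end{cor}

Finally, neither of the two terms in the smallness condition can be omitted in general. Let $0<R_0<R_1<R_2<R_3$ and
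\begin{equation}\label{eq:shell}
\Of=\{R_1<|x|<R_2\},\qquad \Op=\{R_0<|x|<R_1\}\cup\{R_2<|x|<R_3\}.
\end{equation}
This configuration satisfies the assumptions of Section~\ref{sec:model}.

\begin{thm}[Blow-up]\label{thm:blowup}
Consider \eqref{eq:shell} with arbitrary $\alpha,\beta,k,\lap,\mup>0$ and $\delta\ge0$. For every $\epsilon>0$ there are smooth regular data with $\|y_0\|_\cH<\epsilon$ and $T_+<\infty$. There are also smooth regular data with $u_0=0$ and $T_+<\infty$. In both cases, uniformly in $x\in\Of$,
\[
\lim_{t\uparrow T_+}(T_+-t)\,u(t,x)=\frac{2(R_1^{-1}-R_2^{-1})}{R_1^{-4}-R_2^{-4}}\,\frac{x}{|x|^3}.
\]
\end{thm}

\section{The Biot system as a boundary operator}\label{sec:biot}

Let $y\in\cV$ and $g=G(y,h)$. Since $(g,h-v)_\Gamma=-(p,(h-v)\cdot n)_\Gamma-\beta^{-1}\|g_\tg\|_\Gamma^2$, we have
\begin{equation}\label{eq:diss}
\fb(y,h;y)=D+(g,h)_\Gamma,\qquad D:=\delta a(v,v)+k\|\nabla p\|_2^2+\beta^{-1}\|g_\tg\|_\Gamma^2 .
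\end{equation}
As $g\cdot n=-p$, the trace and Poincar\'e inequalities give
\begin{equation}\label{eq:kappa}
\|g\|_\Gamma^2\le\kappa D,
\end{equation}
where $\kappa$ depends only on $\Op$, $k$ and $\beta$. This is the source of all uniformity in $\delta$.

\begin{prop}\label{prop:biot}
Let $\delta\ge0$, $T<\infty$, $y_0,F\in\cH$ and $h\in L^2(0,T;L^2(\Gamma))$.
\begin{enumerate}[(i)]
\item There is a unique energy solution. It satisfies $p\in L^2(0,T;Q)$, $\delta v\in L^2(0,T;U)$, $g\in L^2(0,T;L^2(\Gamma))$, the bound \eqref{eq:kappa}, and
\begin{equation}\label{eq:en}
\tfrac12\|y(t)\|_\cH^2+\int_0^tD=\tfrac12\|y_0\|_\cH^2+\int_0^t\bigl[(F,y)_\cH-(g,h)_\Gamma\bigr].
\end{equation}
Here the first term of $D$ is omitted if $\delta=0$. For $F=0$,
\begin{equation}\label{eq:gain}
\|y(t)\|_\cH^2+\int_0^tD\le\|y_0\|_\cH^2+\kappa\int_0^t\|h\|_\Gamma^2 .
\end{equation}
\item For $F=0$, the pair $(y,g)\in C([0,T];\cH)\times L^2(0,T;L^2(\Gamma))$ depends continuously on $(\delta,y_0,h)$, where $\delta$ ranges over $[0,\infty)$.
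\end{enumerate}
\end{prop}

We write $g=\cG(y_0,h)$ when $F=0$. This map is linear, and $g|_{(0,t)}$ depends only on $y_0$ and $h|_{(0,t)}$.

\begin{proof}
(i) If all data vanish, then $Jy\in C^1([0,T];\cH)\cap C([0,T];\cV)$. Taking $z=Jy(t)$ in \eqref{eq:int} and using \eqref{eq:diss} gives $Jy=0$. This proves uniqueness.

Next we claim that for each $\ell\in\cV'$ there is a unique $y\in\cV$ with $(y,z)_\cH+\fb(y,0;z)=\ell(z)$ for all $z\in\cV$. The equation tested with $\zeta$ prescribes $\eta-v\in U$. After eliminating $\eta$, we are left with a form on $U\times Q$ whose value on the diagonal is
\[
\|v\|_2^2+(1+\delta)a(v,v)+\beta\|v_\tg\|_\Gamma^2+\|p\|_2^2+k\|\nabla p\|_2^2 .
\]
So the Lax--Milgram lemma proves the claim.

Define $\cB$ by $(\cB y,z)_\cH=\fb(y,0;z)$, on those $y\in\cV$ for which the right side is bounded in $z\in\cH$. By the claim and \eqref{eq:diss}, $\cB$ is m-accretive and $D(\cB)\hookrightarrow\cV$. Thus $-\cB$ generates a contraction semigroup on $\cH$. The claim also gives a bounded operator $\mathcal R\colon L^2(\Gamma)\to\cV$ with $(\mathcal Rh,z)_\cH+\fb(\mathcal Rh,h;z)=0$ for all $z$.

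Suppose first that
\begin{equation}\label{eq:nice}
y_0\in D(\cB),\qquad h\in C_c^\infty((0,T);L^2(\Gamma)).
\end{equation}
Let $\tilde y$ be the classical solution of $\tilde y'+\cB\tilde y=F+\mathcal R(h-h')$ with $\tilde y(0)=y_0$. Then $y=\tilde y+\mathcal Rh$ lies in $C^1([0,T];\cH)\cap C([0,T];\cV)$ and solves
\begin{equation}\label{eq:diffform}
(y',z)_\cH+\fb(y,h;z)=(F,z)_\cH\qquad(z\in\cV).
\end{equation}
Taking $z=y$ gives \eqref{eq:en}. Since $2|(g,h)_\Gamma|\le D+\kappa\|h\|_\Gamma^2$, we obtain \eqref{eq:gain}.

Now approximate general data by data satisfying \eqref{eq:nice}, and apply \eqref{eq:gain} to differences. Then $y$ converges in $C([0,T];\cH)$, and $p$, $\delta v$, $g$ converge in the stated spaces. Since $Jv=\eta-\eta_0-tF_1$, where $F_1$ is the first component of $F$, also $Jy$ converges in $C([0,T];\cV)$. Hence \eqref{eq:int}, \eqref{eq:kappa}, \eqref{eq:en}, \eqref{eq:gain} and the relation $Jg=G(Jy,Jh)$ pass to the limit.

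(ii) Fix $\delta_*\ge0$. The bound \eqref{eq:gain} is uniform in $\delta$. So it suffices to prove convergence as $\delta\to\delta_*$, $\delta>0$, for fixed data which satisfy \eqref{eq:nice} with $\delta_*$. Let $y$ and $y_*$ be the two solutions. Both lie in $L^2(0,T;\cV)$, hence in $H^1(0,T;\cV')$ by \eqref{eq:int}. Their difference solves \eqref{eq:diffform} with $h=0$ and right side $(\delta_*-\delta)a(v_*,\xi)$. We test with $y-y_*$ and use Young's inequality. With $D$ computed for the difference, this gives
\[
\|(y-y_*)(t)\|_\cH^2+\int_0^tD\le\frac{(\delta-\delta_*)^2}{\delta}\int_0^Ta(v_*,v_*).
\]
The right side tends to zero, also when $\delta_*=0$. By \eqref{eq:kappa} the tractions converge as well.
\end{proof}

\section{Linearization}\label{sec:lin}

We first collect estimates for $K\Phi(t)=\int_0^tS(t-s)\Phi(s)\,ds$. Norms in time are taken over $(0,T)$, where $0<T\le\infty$.

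\begin{lem}\label{lem:K}
The following estimates hold, and each includes membership in the spaces on its left side.
\begin{enumerate}[(i)]
\item $\|S(\cdot)u_0\|_{\X_T}\le C\|u_0\|_{\Bq}$.
\item The function $w=K(f+\gamma^*g)$ satisfies
\[
\|w\|_{\X_T}+\|w\|_{L^2(V)}+\|w\|_{L^4(V)}\le C\bigl(\|f\|_{L^2(L^{3/2})}+\|g\|_{L^2(L^2(\Gamma))}\bigr).
\]
\item $\|KN(u,w)\|_{\X_T}\le C\|u\|_{\Z_T}\|w\|_{\Z_T}$.
\item If $3<m\le\infty$, $2/s+3/m=1$ and $s'<b<\infty$, then
\[
\|K(u\cdot\nabla w)\|_{L^b(V)}\le C\|u\|_{L^{s,\infty}(L^m)}\|w\|_{L^b(V)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use H\"older's and Young's inequalities in Lorentz spaces \cite{ON}. In particular, convolution with $t^{-1+1/s}$ maps $L^{c,\rho}$ into $L^{b,\rho}$ if $1<c<b<\infty$, $1/c=1/b+1/s$ and $1\le\rho\le\infty$.

Suppose that $u_0\in\cD$, and that the functions on the right of (ii) and (iii) are bounded with bounded support. The kernel bounds below then show that the left sides of (i)--(iii) are continuous in $E$ and decay exponentially. So they lie in $\X_T$, and by density it suffices to estimate the norms.

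(i) By \eqref{eq:S},
\[
\|S(t)u_0\|_E\le Ct^{-3/(4q)}e^{-\omega t/2}\|S(t/2)u_0\|_q\le Ct^{-1/r}e^{-\omega t/2}\|u_0\|_{\Bq}.
\]
The right side lies in $L^{r,\infty}\cap L^2$ because $r>2$. The bound in $\Bq$ is part of Lemma~\ref{lem:B}.

(ii) By \eqref{eq:Sg}, the kernel of $K$ is bounded in $E$, $V$ and $L^q$ by $Ce^{-\omega t}$ times
\[
t^{-1/2-1/r},\qquad t^{-3/4},\qquad t^{-1/2-\theta},
\]
respectively. The first two kernels are integrable, and they map $L^2$ into $L^r$ and $L^4$, respectively. For the third, the Cauchy--Schwarz inequality and $\int_0^\infty(\tau+s)^{-1-2\theta}\,ds=C\tau^{-2\theta}$ bound $\tau^\theta\|S(\tau)w(t)\|_q$, uniformly in $\tau$ and $t$.

(iii) The function $\varphi=\|u\|_E\|w\|_E$ lies in $L^{r/2,\infty}\cap L^1$. By \eqref{eq:N}, \eqref{eq:S} and duality,
\[
\|S(t)N(u,w)\|_q\le Ct^{-1/2}e^{-\omega t}\varphi,\qquad \|S(t)N(u,w)\|_E\le Ct^{-1+1/r}e^{-\omega t}\varphi .
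\]
The second bound puts $\|KN(u,w)\|_E$ into $L^{r,\infty}\cap L^1\subset L^2$. The first bound and the rearrangement inequality give
\[
\|S(\tau)KN(u,w)(t)\|_q\le C\|\varphi\|_{L^{r/2,\infty}}\int_0^\infty(\tau+s)^{-1/2}s^{-2/r}\,ds=C\tau^{-\theta}\|\varphi\|_{L^{r/2,\infty}} .
\]
The integral converges because $2<r<4$.

(iv) Let $1/\ell=1/2+1/m$ and $1/c=1/b+1/s$. Then $\|u\cdot\nabla w\|_\ell\le\|u\|_m\|w\|_V\in L^{c,b}$. By \eqref{eq:S}, $S(t)$ maps $L^\ell$ into $V$ with norm at most $Ct^{-1+1/s}$.
\end{proof}

We now couple the Stokes equations to the porous medium. Given a velocity field $f$, we look for the correction $w$ produced by the traction:
\begin{equation}\label{eq:w}
w=K\bigl(\gamma^*g+\Pi(f+w)\bigr),\qquad g=\cG\bigl(y_0,\gamma(f+w)\bigr).
\end{equation}

\begin{prop}\label{prop:lin}
Let $\delta\ge0$, $0<T\le\infty$, $y_0\in\cH$ and $f\in L^2(0,T;E+V)$. Then \eqref{eq:w} has a unique solution $w=:W_\delta(y_0,f)$ in $L^2(0,T;V)$, and
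\[
\|w\|_{\X_T}+\|w\|_{L^2(V)}+\|w\|_{L^4(V)}\le C\bigl(\|y_0\|_\cH+\|f\|_{L^2(E+V)}\bigr),
\]
with $C$ independent of $\delta$ and $T$. For $T<\infty$, $w\in\X_T$ depends continuously on $(\delta,y_0,f)$.
\end{prop}

\begin{proof}
\emph{Step 1: finite intervals.} Let $T<\infty$, and give the $L^2$ spaces in time the weight $e^{-2\nu t}$. By \eqref{eq:kappa} and \eqref{eq:gain},
\[
\int_0^t\|\cG(0,h)\|_\Gamma^2\le\kappa^2\int_0^t\|h\|_\Gamma^2\qquad\text{for all }t .
\]
The weight is decreasing, so the same bound holds in the weighted norm. The kernel $t^{-3/4}e^{-\nu t}$ has integral $C\nu^{-1/4}$. For large $\nu$, the right side of \eqref{eq:w} is therefore a contraction in $L^2(0,T;V)$, uniformly in $\delta$. This gives existence and uniqueness. By Proposition~\ref{prop:biot}(ii), the fixed point and its traction depend continuously on $(\delta,y_0,f)$. By Lemma~\ref{lem:K}(ii), so does $w\in\X_T$.

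Extend $f$ by zero, so that $w$ is defined on $(0,\infty)$. Put $R=\Pi w$ and $d_0=\|y_0\|_\cH+\|f\|_{L^2(E+V)}$. In view of Lemma~\ref{lem:K}(ii), it remains to bound $g$ and $R$ in $L^2(0,\infty;L^2)$ by $Cd_0$.

\emph{Step 2: the energy estimate.} Equation \eqref{eq:w} says that
\begin{equation}\label{eq:w2}
w'+Aw=\gamma^*g+\Pi f\quad\text{in }V',\qquad w(0)=0 .
\end{equation}
Let $y$ be the energy solution belonging to $g$. Put $\mathcal E=\frac12(\|w\|_2^2+\|y\|_\cH^2)$ and $M^2=2\|\varepsilon(w)\|_2^2+D$. Test \eqref{eq:w2} with $w$ and add \eqref{eq:en}. The terms $(g,\gamma w)_\Gamma$ cancel, and
\[
\mathcal E'+M^2=(f,R)-(g,\gamma f)_\Gamma\le\|f\|_2\|R\|_2+\tfrac12M^2+\tfrac\kappa2\|\gamma f\|_\Gamma^2 .
\]
As $\|R\|_2^2\le2\mathcal E$, it follows that $\mathcal E(t)+\int_0^tM^2=O(1+t)$. Let $[\,\cdot\,]_\nu$ denote the $L^2$ norm over $(0,\infty)$ with weight $e^{-2\nu t}$. For every $\nu>0$ the quantities $[M]_\nu$ and $[R]_\nu$ are finite, and
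\begin{equation}\label{eq:M}
[M]_\nu^2\le Cd_0^2+Cd_0[R]_\nu .
\end{equation}
If $\Gf\ne\emptyset$, then $R=0$, and we conclude by letting $\nu\to0$ and using \eqref{eq:kappa}.

\emph{Step 3: rigid motions.} Let $\Gf=\emptyset$. First, $\|\varrho_\tg\|_\Gamma$ is a norm on the rigid motions $\varrho$. Indeed, if $\varrho=\chi n$ on $\Gamma$, then $0=e\cdot\partial_e\varrho=\chi\,e\cdot\partial_en$ for all tangent vectors $e$. The second fundamental form of the closed surface $\Gamma$ is definite on a nonempty open subset, and there $\varrho=0$. A nonzero rigid motion vanishes at most on a line, so $\varrho=0$.

Now take Laplace transforms on the line $\re\lambda=\nu$. This is legitimate because $Jy$ grows at most polynomially in $\cV$. From \eqref{eq:int} we obtain $\hat y\in\cV$, $\hat g=G(\hat y,\gamma(\hat f+\hat w))$, $\lambda\hat\eta=\hat v+\eta_0$, and
\[
\lambda^2(\hat v,\xi)+(1+\delta\lambda)a(\hat v,\xi)=-a(\eta_0,\xi)+\lambda\bigl[(v_0,\xi)+\alpha(\hat p,\dv\xi)-(\hat g,\xi)_\Gamma\bigr]
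\]
for all $\xi\in U$. Choose $\lambda_1>0$ with $\lambda_1^2\|\xi\|_2^2\le\frac12a(\xi,\xi)$ on $U$. Since $|1+\delta\lambda|\ge1$, testing with $\hat v$ gives
\[
\|\hat v\|_U\le C\bigl(\|y_0\|_\cH+\|\hat p\|_2+\|\hat g\|_\Gamma\bigr)\qquad\text{for }|\lambda|\le\lambda_1 .
\]
On $\Gamma$ we have $\hat R_\tg=\hat v_\tg-\beta^{-1}\hat g_\tg-(\hat f+\hat w-\hat R)_\tg$. Korn's inequality gives $\|\hat w-\hat R\|_{H^1}\le C\|\varepsilon(\hat w)\|_2$. Hence
\[
\|\hat R\|_2\le C\bigl(\|y_0\|_\cH+\|\hat p\|_2+\|\hat g\|_\Gamma+\|\varepsilon(\hat w)\|_2+\|\gamma\hat f\|_\Gamma\bigr)\qquad\text{for }|\lambda|\le\lambda_1 .
\]
For $|\lambda|>\lambda_1$ we apply $\Pi$ to \eqref{eq:w2} and find $\lambda_1\|\hat R\|_2\le C(\|\hat g\|_\Gamma+\|\hat f\|_2)$.

The term $\|y_0\|_\cH$ occurs only on a segment of length at most $2\lambda_1$. So Plancherel's theorem gives $[R]_\nu\le C(d_0+[M]_\nu)$, with $C$ independent of $\nu$ and $\delta$. Together with \eqref{eq:M} this yields $[M]_\nu+[R]_\nu\le Cd_0$. Let $\nu\to0$.
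\end{proof}

\section{Spectral theory}\label{sec:spec}

The estimates above do not use any decay of the elastic energy. That this energy does tend to zero follows from unique continuation.

\begin{prop}\label{prop:decay}
Let $\delta\ge0$, $y_0\in\cH$ and $h\in L^2(0,\infty;L^2(\Gamma))$. Then the energy solution satisfies $y(t)\to0$ in $\cH$ as $t\to\infty$.
\end{prop}

\begin{proof}
By linearity and \eqref{eq:gain}, for $t\ge t_0$,
\[
\|y(t)\|_\cH\le\|e^{-(t-t_0)\cB}y(t_0)\|_\cH+\sqrt\kappa\,\|h\|_{L^2(t_0,\infty;L^2(\Gamma))} .
\]
So it suffices to show that the semigroup tends to zero strongly. By the theorem of Arendt--Batty and Lyubich--V\~u \cite{AB,LV}, a bounded semigroup on a Hilbert space does so if its generator has no eigenvalue on $i\R$ and at most countably many spectral values there. We complexify all spaces.

Suppose that $(\lambda+\cB)y=0$ with $\lambda\in i\R$. Testing with $y$ and taking real parts gives $D=0$. Thus $p=0$, and $v_\tg=0$ and $G(y,0)=0$ on $\Gamma$. Moreover $v=\lambda\eta$. If $\lambda=0$, the equation tested with $\xi$ gives $\eta=0$.

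Let $\lambda\ne0$. The equation tested with $\psi$ reads $\alpha(\dv v,\psi)+(v\cdot n,\psi)_\Gamma=0$ for all $\psi\in Q$. Hence $\dv v=0$ and $v\cdot n=0$, so $v$ vanishes on $\Gamma$. Furthermore,
\[
\lambda(v,\xi)+(\lambda^{-1}+\delta)a(v,\xi)=0\qquad(\xi\in U),
\]
and $\lambda^{-1}+\delta\neq0$. The extension of $v$ by zero therefore solves an elliptic system with constant coefficients in the connected open set $\Op\cup\Gamma\cup\Of$. It is real analytic and vanishes in $\Of$. So $y=0$.

Finally, let $\lambda\in i\R\setminus\{0\}$ and eliminate $\eta$ from the resolvent equation. The resulting operator from $U\times Q$ to its dual is a compact perturbation of the isomorphism given by $(\lambda^{-1}+\delta)a(v,\xi)+k(\nabla p,\nabla\psi)$. We have just seen that it is injective, so it is invertible. Hence the spectrum meets $i\R$ at most in $0$.
\end{proof}

\section{Well-posedness}\label{sec:wp}

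Testing with eigenfunctions of $A$ shows that \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:mild}
u=S(\cdot)u_0-KN(u,u)+K(\gamma^*g+\Pi u).
\end{equation}
By Proposition~\ref{prop:biot} and Lemma~\ref{lem:K}, every solution on $[0,T]$ has $u\in\X_T$. It is then clear from \eqref{eq:int} and \eqref{eq:weak} that solutions can be restarted at any time, and concatenated. By Proposition~\ref{prop:lin}, a function $u\in\Z_T$ gives a solution if and only if
\begin{equation}\label{eq:fix1}
u=f+W_\delta(y_0,f),\qquad f=S(\cdot)u_0-KN(u,u).
\end{equation}
We write this as
\begin{equation}\label{eq:fix}
u=\ul+B_\delta(u,u),
\end{equation}
where
\[
\ul=S(\cdot)u_0+W_\delta(y_0,S(\cdot)u_0),\qquad B_\delta(u,w)=-KN(u,w)-W_\delta(0,KN(u,w)).
\]
Lemma~\ref{lem:K} and Proposition~\ref{prop:lin} provide $C_0$, independent of $\delta\ge0$ and $T\le\infty$, such that
\begin{equation}\label{eq:C0}
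\|\ul\|_{\X_T}\le C_0\bigl(\|y_0\|_\cH+\|u_0\|_{\Bq}\bigr),\qquad \|B_\delta(u,w)\|_{\X_T}\le C_0\|u\|_{\Z_T}\|w\|_{\Z_T}.
\end{equation}

We begin with two lemmas on regularity.

\begin{lem}\label{lem:V}
Let $(y,u)$ be a solution on $[0,T]$, $T\le\infty$, and let $0<t_0<T$. Then
\[
u\in L^2(t_0,T;V)\cap L^4(t_0,T;V)\cap H^1(t_0,T;V').
\]
If $u_0\in V$, this also holds for $t_0=0$.
\end{lem}

\begin{proof}
Let $b\in\{2,4\}$ and suppose that $S(\cdot)u_0\in L^b(V)$. By \eqref{eq:mild} and Lemma~\ref{lem:K}(i),(ii), $u$ solves a linear equation $w=\varphi-KN(u,w)$ with $\varphi\in\Z_T\cap L^b(V)$. On an interval $I=(t_1,t_2)$ this equation reads
\[
1_Iw=1_I\bigl[\varphi-KN(u,1_{(0,t_1)}w)\bigr]-1_IKN(1_Iu,1_Iw).
\]
We apply Lemma~\ref{lem:K}(iii), and Lemma~\ref{lem:K}(iv) with $(s,m)=(r,2q)$. If $\|1_Iu\|_{\Z_T}$ is small, the last term is a contraction both in $\Z_T$ and in $\Z_T\cap L^b(V)$. The partition property and induction over the intervals give $u\in L^b(0,T;V)$.

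The hypothesis on $u_0$ holds with $b=2$ if $u_0\in L^2_\sigma$, and with both values of $b$ if $u_0\in V$. In general $u(t)\in E\subset L^2_\sigma$ for almost every $t$. Restarting at such times shows that $u(t)\in V$ for almost every $t$. Restarting once more gives $u\in L^2(t_0,T;V)\cap L^4(t_0,T;V)$. Then $u\cdot\nabla u\in L^2(t_0,T;L^{3/2})$, and \eqref{eq:weak} gives $\partial_tu\in L^2(t_0,T;V')$.
\end{proof}

\begin{lem}\label{lem:ell}
Suppose that a solution satisfies, on a compact interval $I$,
\begin{equation}\label{eq:lip}
(y,u)\in W^{1,\infty}(I;\cH\times L^2_\sigma),\qquad (p,u)\in H^1(I;Q\times V).
\end{equation}
Then it is strong on $I$.
\end{lem}

\begin{proof}
All bounds below are uniform for almost every $t\in I$. By \eqref{eq:lip}, the functions $v=\partial_t\eta$, $p$ and $u$ are bounded in $H^1$. So we may differentiate \eqref{eq:int}, and both $g=G(y,\gamma u)$ and $(u-v)\cdot n$ are bounded in $H^{1/2}(\Gamma)$.

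Thus $p$ is a weak solution of a Poisson equation, and $\eta+\delta v$ of a Lam\'e system. The right sides lie in $L^2$, the Neumann data on $\Gamma$ lie in $H^{1/2}$, and the Dirichlet data on $\Gp$ vanish. Since $\Gamma$ and $\Gp$ are disjoint closed surfaces, elliptic regularity bounds both functions in $H^2$.

For large $\lambda$, $u$ is the unique weak solution in $V$ of the problem in Proposition~\ref{prop:stokes} with $f=\lambda u-\partial_tu-u\cdot\nabla u\in L^{3/2}$. That proposition with $m=3/2$ bounds $u$ in $W^{2,3/2}\subset W^{1,3}$. So $u\cdot\nabla u$ is bounded in $L^2$, and the case $m=2$ bounds $(u,\pif)$ in $H^2\times H^1$. The equations and boundary conditions follow by integration by parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Suppose that
\begin{equation}\label{eq:small}
\|\ul\|_{\Z_T}<1/(8C_0).
\end{equation}
By \eqref{eq:C0}, the right side of \eqref{eq:fix} maps the closed ball of radius $1/(4C_0)$ in $\Z_T$ into itself, with Lipschitz constant $\frac12$. Its fixed point satisfies $\|u\|_{\X_T}\le2\|\ul\|_{\X_T}$. By the partition property, \eqref{eq:small} holds for small $T$. This proves local existence.

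Let $u$ and $\tilde u$ belong to two solutions with the same data. Then $d=u-\tilde u$ solves $d=B_\delta(d,u)+B_\delta(\tilde u,d)$. Choose a partition into intervals $I$ on which $1_Iu$ and $1_I\tilde u$ have norm at most $1/(4C_0)$. If $I=(t_1,t_2)$ and $d=0$ on $(0,t_1)$, then on $(0,t_2)$ we may replace $u$ and $\tilde u$ by $1_Iu$ and $1_I\tilde u$ in this equation. So $\|d\|_{\Z_{t_2}}\le\frac12\|d\|_{\Z_{t_2}}$, and by induction $d=0$.

Let $T_+$ be the supremum of the existence times. A solution on a compact interval can be restarted at its endpoint. Hence
\begin{equation}\label{eq:cont}
T_+<\infty\quad\Longrightarrow\quad u\notin\Z_{T_+}.
\end{equation}
The last assertion of (a) follows from Lemma~\ref{lem:V}.

(b) With $\epsilon_0=1/(8C_0^2)$, condition \eqref{eq:small} holds for $T=\infty$. The estimate follows from \eqref{eq:C0} and \eqref{eq:gain}. We have $u(t)\to0$ in $\Bq$ because $u\in\X_\infty$. We have $u(t)\to0$ in $L^2$ because $u\in L^2(1,\infty;V)\cap H^1(1,\infty;V')$. Finally, $y(t)\to0$ by Proposition~\ref{prop:decay}.

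(c) The orbit $\{(y(t),u(t)):t\le T\}$ is compact in $\cH\times\Bq$. By \eqref{eq:C0} and the partition property, there is a step $\tau$, with $T/\tau$ an integer, such that \eqref{eq:small} holds on $(0,\tau)$ for all data on this orbit. By Proposition~\ref{prop:lin}, $\ul$ and $B_\delta(u,u)$ are continuous, with values in $\X_\tau$, as functions of $\delta$, the data and $u$. So \eqref{eq:small} persists for nearby parameters and data. Since the contraction is uniform, its fixed point depends continuously on them in $\Z_\tau$, hence in $\X_\tau$. Proposition~\ref{prop:biot}(ii) gives the convergence of $y$. Repeating this $T/\tau$ times proves the first claim.

In the situation of (b), $(y(T),u(T))$ is as small as we wish for large $T$. The same then holds for the approximating solutions with large $j$. The estimate in (b) is uniform in $\delta$, so all these solutions stay small on $[T,\infty)$.

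(d) In this part constants may depend on the solution and on $T<T_+$. Put $\mathbf H=\cH\times L^2_\sigma$, $\mathbf V=\cV\times V$ and $Y=(y,u)$.

Let $Y_1$ and $Y_2$ be solutions whose velocities $u_1,u_2$ lie in $L^4(V)\cap H^1(V')$. We allow a constant source $\mathbf F\in\mathbf H$ in the equations for $Y_2$. Let $d=Y_1-Y_2$ and $w=u_1-u_2$. Then
\[
|(w\cdot\nabla u_1+u_2\cdot\nabla w,w)|\le C(\|u_1\|_V+\|u_2\|_V)\|w\|_2^{1/2}\|w\|_V^{3/2}.
\]
Test the difference of the fluid equations with $w$, and add \eqref{eq:en} for $y_1-y_2$. The interface terms cancel. Korn's and Young's inequalities give
\begin{equation}\label{eq:d}
\frac{d}{dt}\|d\|_{\mathbf H}^2+D+c\|w\|_V^2\le C\bigl(1+\|u_1\|_V^4+\|u_2\|_V^4\bigr)\|d\|_{\mathbf H}^2+2\|\mathbf F\|_{\mathbf H}\|d\|_{\mathbf H},
\end{equation}
where $c>0$ and $D$ is computed for the difference.

Let the data $Y_0=(y_0,u_0)$ be regular. Then Lemma~\ref{lem:V} applies with $t_0=0$. Integration by parts shows that the constant function $Y_0$ solves the system with the source
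\[
\mathbf F=\bigl(-v_0,\ -\dv\sigp,\ \alpha\dv v_0-k\Delta p_0,\ P(u_0\cdot\nabla u_0-\dv\sigf)\bigr)\in\mathbf H,
\]
where the stresses are those of the data. So \eqref{eq:d} and Gronwall's lemma give $\|Y(s)-Y_0\|_{\mathbf H}\le Cs$ for small $s$. Next apply \eqref{eq:d} to $d=Y(\cdot+s)-Y$, with $\mathbf F=0$. This gives
\[
\sup_{[0,T]}\|d\|_{\mathbf H}^2+\int_0^T\bigl(D+\|w\|_V^2\bigr)\le Cs^2 .
\]
Hence \eqref{eq:lip} holds on $[0,T]$, and Lemma~\ref{lem:ell} applies.

Now let $\delta>0$, let the data be arbitrary, and fix $0<t_0<T<T'<T_+$. By Proposition~\ref{prop:biot} and Lemma~\ref{lem:V}, $Y\in L^2(t_0,T';\mathbf V)\cap H^1(t_0,T';\mathbf V')$. For $d=Y(\cdot+s)-Y$ and small $s$ we therefore have $\int_{t_0}^T\|d\|_{\mathbf V'}^2\le Cs^2$. Since $\delta>0$, there is $c_\delta>0$ with
\[
c_\delta\|d\|_{\mathbf V}^2\le D+c\|w\|_V^2+\|d\|_{\mathbf H}^2 .
\]
Multiply \eqref{eq:d} by $(t-t_0)^2$. The derivative of this weight contributes
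\[
2(t-t_0)\|d\|_{\mathbf H}^2\le\tfrac12c_\delta(t-t_0)^2\|d\|_{\mathbf V}^2+2c_\delta^{-1}\|d\|_{\mathbf V'}^2 .
\]
Gronwall's lemma now gives
\[
\sup_{[t_0,T]}(t-t_0)^2\|d\|_{\mathbf H}^2+\int_{t_0}^T(t-t_0)^2\|d\|_{\mathbf V}^2\le C_\delta s^2 .
\]
So \eqref{eq:lip} holds on every compact subinterval of $(0,T_+)$, and Lemma~\ref{lem:ell} applies again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:serrin}]
Suppose that $T_+<\infty$ and $u\in L^s(t_0,T_+;L^m)$, and let $\epsilon>0$. By restarting at a suitable time close to $T_+$, we may assume that $u_0\in V$, $T_+\le1$ and $\|u\|_{L^s(0,T_+;L^m)}\le\epsilon$.

For $T<T_+$ the norm $\|u\|_{L^4(0,T;V)}$ is finite by Lemma~\ref{lem:V}. We use \eqref{eq:fix1}, Proposition~\ref{prop:lin} and Lemma~\ref{lem:K}(iv) with $b=4$ to get
\[
\|u\|_{L^4(0,T;V)}\le C\bigl(\|y_0\|_\cH+\|f\|_{L^4(0,T;V)}\bigr)\le C\bigl(\|y_0\|_\cH+\|u_0\|_V\bigr)+C\epsilon\|u\|_{L^4(0,T;V)} .
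\]
The constant is independent of $T$ and of the solution. For small $\epsilon$ it follows that $u\in L^4(0,T_+;V)$, and so $u\cdot\nabla u\in L^2(0,T_+;L^{3/2})$. By Lemma~\ref{lem:K}(i),(ii), the function $f$ in \eqref{eq:fix1} lies in $\Z_{T_+}$. By Proposition~\ref{prop:lin} so does $u$. This contradicts \eqref{eq:cont}.
\end{proof}

\section{Finite-time blow-up}\label{sec:blow}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
\emph{Step 1: reduction to a scalar equation.} Let $\phi(x)=x/|x|^3$, which belongs to $V$. We take $O(3)$-invariant data of the form
\[
y_0=\Lambda y_1+y_2,\qquad u_0=\Lambda\Theta_1\phi,\qquad \|y_2\|_\cH\le1 ,
\]
where $y_1$ and $\Theta_1\in\R$ are fixed and $\Lambda$ is large. By uniqueness the solution is $O(3)$-invariant. An invariant solenoidal field in $\Of$ is a multiple of $\phi$. Hence $u(t)=\Theta(t)\phi$, with $\Theta$ continuous on $[0,T_+)$.

In particular \eqref{eq:weak} extends to test functions in $V$, and we test with $\phi$. We have
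\[
\|\phi\|_2^2=4\pi(R_1^{-1}-R_2^{-1}),\qquad (\phi\cdot\nabla\phi,\phi)=\tfrac12\int_\Gamma|\phi|^2\phi\cdot n=-2\pi(R_1^{-4}-R_2^{-4}).
\]
Therefore
\begin{equation}\label{eq:ode}
\Theta'=c_1\Theta^2-c_2\Theta+\frac{(g,\phi)_\Gamma}{\|\phi\|_2^2},\qquad c_1=\frac{R_1^{-4}-R_2^{-4}}{2(R_1^{-1}-R_2^{-1})},\qquad c_2=\frac{2\|\varepsilon(\phi)\|_2^2}{\|\phi\|_2^2}.
\end{equation}

Split $g=\Lambda g_1+g_2$ with $g_1=\cG(y_1,0)$ and $g_2=\cG(y_2,\Theta\gamma\phi)$. Put
\[
\mathcal I(t)=\int_0^t\Theta^2,\qquad \chi(t)=\Theta_1+\|\phi\|_2^{-2}\int_0^t(g_1,\phi)_\Gamma .
\]
By \eqref{eq:kappa} and \eqref{eq:gain}, $\int_0^t\|g_2\|_\Gamma^2\le C(1+\mathcal I(t))$. Integrating \eqref{eq:ode} and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:key}
|\Theta(t)-\Lambda\chi(t)-c_1\mathcal I(t)|\le C\sqrt t\,\bigl(1+\sqrt{\mathcal I(t)}\bigr),
\end{equation}
with $C$ independent of $\Lambda$ and $y_2$.

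\emph{Step 2: blow-up and its rate.} Assume that $\chi\ge\chi_0>0$ on an interval $[t_1,t_2]\subset[0,1]$ with $t_1<t_2$. Suppose that $T_+>t_2$. For large $\Lambda$, \eqref{eq:key} and Young's inequality give
\[
\Theta\ge\tfrac12\Lambda\chi_0+\tfrac12c_1\mathcal I=:Z\qquad\text{on }[t_1,t_2].
\]
Then $Z'\ge\frac12c_1Z^2$, and so $t_2-t_1\le2/(c_1Z(t_1))\le4/(c_1\Lambda\chi_0)$. This is false for large $\Lambda$. Hence $T_+\le t_2$.

Corollary~\ref{cor:serrin} with $(s,m)=(2,\infty)$ shows that $\mathcal I(t)\to\infty$ as $t\uparrow T_+$. By \eqref{eq:key}, $\Theta/\mathcal I\to c_1$. So $-(1/\mathcal I)'=\Theta^2/\mathcal I^2\to c_1^2$, which gives $(T_+-t)\mathcal I(t)\to c_1^{-2}$. It follows that $(T_+-t)\Theta(t)\to1/c_1$, as claimed.

\emph{Step 3: the data.} For the first family let $\Theta_1=1$ and $y_1=0$, so that $\chi=1$. Let $y_2=(0,0,p_0)$, where $p_0$ is smooth and radial, vanishes on $\partial\Op$, and satisfies $-k\nabla p_0=\Lambda\phi$ on $\Gamma$. Cutting $p_0$ off close to $\Gamma$, we can achieve $\|p_0\|_2<\min\{\epsilon,1\}$. The flux condition in \eqref{eq:icc} holds, and $\sigp n=0=G(y_0,\gamma u_0)$. Since $\varepsilon(\phi)n$ is parallel to $n$, a suitable fluid pressure gives $\sigf n=0$. So these data are regular.

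For the second family let $\Theta_1=0$, $y_2=0$ and $y_1=(\eta_1,0,p_1)$. Here $p_1$ is smooth and radial, equals $1$ near $|x|=R_1$, and vanishes near the other three spheres. Further, $\eta_1=\varphi(|x|)\,x/|x|$, where $\varphi$ is smooth, vanishes at all four radii, and satisfies $(\lap+2\mup)\varphi'=(\alpha-1)p_1$ on $\Gamma$. Then $\nabla p_1=0$ and $\sigp n=-p_1n$ on $\Gamma$ for the state $y_1$. So the data $(\Lambda y_1,0)$ are regular, with a fluid pressure equal to $\Lambda p_1$ on $\Gamma$.

Moreover $y_1\in D(\cB)$, so $g_1$ is continuous in time. Since
\[
(g_1(0),\phi)_\Gamma=-\int_\Gamma p_1\,\phi\cdot n=4\pi,
\]
we have $\chi(t)>0$ for small $t>0$. Step 2 therefore applies to both families.
\end{proof}

\end{document}
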